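# Autoparallels as Limits of Extremals of the Ordinary Action Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the timelike autoparallels of an arbitrary affine connection are, for almost all initial data, limits of ordinary geodesics of smooth metrics which converge uniformly to the given metric. No condition on the torsion, the curvature or the nonmetricity is needed. For metric connections we also find all smooth limiting rates of the action. The proper time acquires the factor $\exp(2\int S_\mu dq^\mu)$, where $S_\mu$ is the trace of the torsion, and it can be left unchanged if and only if $S_\mu=0$.

## 1 Introduction

An anholonomic transformation $\dot x^i=e^i{}_\mu(q)\dot q^\mu$ turns uniform motion into motion along the *autoparallels*
$$\ddot q^\lambda+\Gamma_{\mu\nu}{}^\lambda\dot q^\mu\dot q^\nu=0 \tag{1}$$
of a connection with torsion. Hamilton's principle for the induced metric gives *geodesics* instead. Fiziev and Kleinert [1] obtained (1) by changing the principle: their varied paths have fixed ends in $x$-space and fail to close in $q$-space.

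A simple example shows that something must change. In three-dimensional Minkowski space put $Y=y^1+iy^2$ and take the rotating frame
$$dx^0=dt,\qquad dx^1+i\,dx^2=e^{-i\vartheta(t)}dY. \tag{2}$$
Its autoparallels obey $\ddot Y=i\dot\vartheta\dot Y$. If a system $\ddot y=f(t,y,\dot y)$ has a Lagrangian, the matrix $\frac{d}{dt}f_{\dot y}-2f_y-\frac12f_{\dot y}^2$ must be symmetric with respect to the velocity Hessian of that Lagrangian [2, 3]. Here this matrix is multiplication by $\frac12\dot\vartheta^2+i\ddot\vartheta$. Where $\ddot\vartheta\ne0$ its eigenvalues are not real, so there is no Lagrangian with a definite Hessian. In particular, no Lorentzian metric has these world lines as timelike geodesics.

Later work has followed two routes. The first keeps general torsion and modifies the principle, by noncommuting variations [4] or by nonlocal terms and auxiliary variables [5]. The second keeps the principle and restricts the connection. Maulbetsch and Shabanov [6] found that, under their covariance and analyticity assumptions, the torsion force must come from a gradient. Kruglikov and Matveev [3] proved that a generic connection in dimension at least three has no Lagrangian, even up to reparametrization. The recent actions of Heisenberg [7] and of Csillag, Voicu, Elgendi and Pfeifer [8] concern torsion-free connections with further conditions.

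We keep both the ordinary principle and the arbitrary connection, and allow a limit of metrics. We prove that every connection is reached in this way, and we compute the limit of the action.

The closest earlier idea is due to Kupferman and Maor [9], who obtained flat connections with torsion as limits of surfaces with singular dislocations. Their theorems concern distances and parallel transport. Ours concerns the solutions of the equations of motion, for smooth metrics in every dimension. Rearrangements of phase space in measure go back to Katok [10], and have been carried out with controlled potentials [11] and with mirrors [12]. The device of Section 3 adapts adiabatic capture and phase displacement from accelerator physics [13]. Section 4 follows the idea of approximating generalized flows by deterministic ones [14]. The zigzag of Section 5 is a variant of the telegraph process [15].

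## 2 The Two Families of World Lines

Consider the slab $M=[0,T]\times\mathbb R^m$ of dimension $n=m+1\ge2$, with coordinates $q=(t,y)$ and a smooth metric
$$g=-N^2dt^2+\gamma_{ij}(dy^i+\beta^idt)(dy^j+\beta^jdt).$$
We assume that $N,N^{-1},\beta,\gamma,\gamma^{-1}$ are bounded. Every Lorentzian manifold is locally part of such a slab. From now on a dot means $d/dt$, and $|A|$ is the Lebesgue measure of a set $A$.

The ordinary action is $\mathcal A=-\int d\tau$, where $\tau$ is the proper time. Its extremals with fixed ends are the timelike geodesics. Their Hamiltonian and their rate of proper time are
$$H=N\sqrt{1+\gamma^{ij}p_ip_j}-\beta^ip_i,\qquad \ell=\dot\tau=\frac{N}{\sqrt{1+\gamma^{ij}p_ip_j}}.$$
Let $U$ be the space of states $z=(t,y,p)$. Speeds are bounded, and $|\dot p|\le C(1+|p|)$ for bounded $y$. Hence every timelike geodesic crosses the whole slab. The geodesic flow preserves $dy\,dp$. Both statements hold for any smooth metric uniformly close to $g$.

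By a *law of motion* we mean a smooth system
$$(\dot y,\dot p)=V(t,y,p)=\big(\partial_pH,\;F(t,y,p)\big). \tag{3}$$
Let $D=\operatorname{div}_{y,p}V$. Let $U_*\subset U$ be the open set of states whose trajectories exist for all $0\le t\le T$.

The timelike autoparallels of any connection $\Gamma$ form such a law. Write $\Gamma=\bar\Gamma+B$, where $\bar\Gamma$ is the Levi-Civita connection, and put $v=dq/d\tau$ and $W^\lambda=-B_{\mu\nu}{}^\lambda v^\mu v^\nu$. The covariant acceleration is
$$W-\frac{g(W,v)}{g(v,v)}\,v .$$
The geodesic part of (3) has no divergence. At fixed $q$, the measure $\ell\,dp$ is a multiple of the invariant measure of the mass shell. So $D/\ell$ is the divergence of this acceleration in $v$-space:
$$D/\ell=-(B_{\mu\nu}{}^\mu+B_{\nu\mu}{}^\mu)v^\nu-(n+1)B_{\mu\nu\lambda}v^\mu v^\nu v^\lambda .$$

For a metric connection, $B_{\mu\nu\lambda}=-B_{\mu\lambda\nu}$. With the torsion $S_{\mu\nu}{}^\lambda=\Gamma_{[\mu\nu]}{}^\lambda$ and its trace $S_\mu=S_{\mu\nu}{}^\nu=-\frac12B_{\nu\mu}{}^\nu$, we find
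$$D\,dt=2S_\mu dq^\mu. \tag{4}$$
In this case $F$ grows at most linearly in $p$, so $U_*=U$.

Now let smooth metrics $g_k$ converge uniformly to $g$. For $z\in U_*$, let $z(t)=(t,y(t),p(t))$ be the trajectory of (3) through $z$. Let $z_k(t)=(t,y_k(t),p_k(t))$ be the geodesic of $g_k$ through the same state, and let $\tau_k(t)$ be its proper time counted from $t=0$. We say that the $g_k$ *reproduce the law with clock rate* $w$ if, for almost every $z\in U_*$,
$$y_k(t)\to y(t),\qquad \tau_k(t)\to\int_0^t(w\ell)(z(t'))\,dt' \tag{5}$$
uniformly on $[0,T]$.

**Theorem.** *Let a law of motion (3) and a smooth function $w$ on $U_*$ be given.*

*(a) Suppose that*
$$0\le w\le1,\qquad \dot w=Dw\quad\text{along the trajectories.} \tag{6}$$
*Then there are smooth metrics $g_k\to g$ which reproduce the law with clock rate $w$. Each $g_k$ differs from $g$ only in finitely many time intervals, of total duration less than $2^{-k}$.*

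*(b) If $U_*=U$, then (6) is also necessary.*

The function $w=0$ always satisfies (6), so the world lines of *every* connection are reproduced. Part (a) is proved in Sections 3–5 and part (b) in Section 6.

## 3 The Rearrangement of Momenta by a Thin Layer

A *layer* around the time $t_*$ is a smooth metric $g'$ which equals $g$ for $|t-t_*|\ge\lambda$. Its *scattering map* $\Theta$ acts on the states at time $t_*$. One follows the $g$-geodesic back to $t_*-\lambda$, then the $g'$-geodesic to $t_*+\lambda$, and then the $g$-geodesic back to $t_*$. This map preserves $dy\,dp$. Convergence in measure will always be understood on bounded sets.

First let $g$ be the Minkowski metric, and fix a small $\eta>0$. Call a measure-preserving bijection $\Psi$ of $\mathbb R^m$ *realizable* if there are layers with $|g'-g|\le\eta$ and $\lambda\to0$ whose scattering maps converge in measure to $(y,p)\mapsto(y,\Psi p)$.

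A measure-preserving bijection that is a limit in measure of realizable maps is realizable. So is a composition of realizable maps: place the layers one after the other, and use preservation of measure together with Lusin's theorem.

**Lemma 1.** *Every measure-preserving bijection of $\mathbb R^m$ which is the identity outside a bounded set is realizable.*

*Proof.* By the weak approximation theorem [16], such a map is a limit in measure of finite permutations of grid cubes. It suffices to realize these.

*1) Moving mirrors.* Let $m=1$ and write $p=\sinh\theta$. Fix rapidities $b_0<a_0$ and put $d=a_0-b_0$. For $0\le t\le2$ define
$$a=b_0+d\min(t,1),\qquad b=b_0+d\max(t-1,0),$$
$$c=\frac{a+b}2=b_0+\frac{td}2,\qquad r=\frac{a-b}2 .$$
Place mirrors on the curves $y=X(t)+j\epsilon$, $j\in\mathbb Z$, where $\dot X=\tanh c$. A particle meeting a mirror is reflected, $\theta\mapsto2c-\theta$, if $b<\theta<a$. Otherwise it passes through.

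Rapidities outside $[b_0,a_0]$ are unaffected. We claim that for $\theta$ in a compact subset of $(b_0,a_0)$, uniformly in the initial position,
$$p_{\rm out}=\sinh a_0+\sinh b_0-p_{\rm in}+O(\epsilon). \tag{7}$$

The particle moves freely until $a(t)$ exceeds $\theta$, which happens at a time in $(0,1)$. It meets the next mirror a time $O(\epsilon)$ later and is reflected to the rapidity $b_0+O(\epsilon)$. Let $t_1<t_2<\dots$ be the times of this and the following consecutive reflections. Let $\theta_0=\theta$, and let $\theta_k$ be the rapidity after the $k$-th reflection. Put
$$\alpha_k=|\theta_k-c(t_k)|,\qquad I_k=(-1)^k(\sinh\theta_k-\sinh\theta_{k-1})=2\cosh c(t_k)\sinh\alpha_k .$$
Thus $I_1=p_{\rm in}-\sinh b_0+O(\epsilon)$.

As long as $I_k\ge I_1/2$, the number $\alpha_k$ is bounded below. Since $\alpha_k<r(t_k)$, the time $t_k$ then stays away from $2$. The neighbouring mirror is reached after the time
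$$\Delta_k=\epsilon\,\frac{\cosh\theta_k\cosh c(t_k)}{\sinh\alpha_k}+O(\epsilon^2).$$
If the particle is reflected there, then $\theta_{k+1}=\theta_{k-1}+d\cdot\Delta_k$. Hence
$$I_{k+1}-I_k=(-1)^{k+1}\epsilon Q_k+O(\epsilon^2),\qquad Q_k=d\,\frac{\cosh\theta_{k-1}\cosh\theta_k\cosh c(t_k)}{\sinh\alpha_k}.$$
The expression $Q_k$ is symmetric in $\theta_{k-1}$ and $\theta_k$, so $Q_{k+1}=Q_k+O(\epsilon)$. There are $O(1/\epsilon)$ reflections, and the alternating sum gives $I_k=I_1+O(\epsilon)$. For small $\epsilon$ the inequality $I_k\ge I_1/2$ therefore persists.

The series must end with a reflection $k=l$, followed by a passage at a time $t'=t_l+\Delta_l<2$. Since $\theta_l<a(t_l)\le a(t')$, this passage means that $b(t_l)<\theta_l\le b(t')$. It follows that $t'>1$ and
$$\theta_{l-1}=2c(t_l)-\theta_l=a_0+O(\epsilon).$$
The function $b$ never decreases, so no further reflection occurs. Now $I_l=I_1+O(\epsilon)$ is the claim (7).

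*2) Smoothing.* Replace the mirrors by the metric $\Omega^2(-dt^2+dy^2)$, with
$$\Omega^2=1+\omega_\delta(t)\sinh^2r(t)\sum_j\phi\Big(\frac{y-X(t)-j\epsilon}{\delta}\Big).$$
Here $\phi$ is smooth, even and supported in $[-1,1]$, with $\phi(0)=1$ and $\phi'<0$ on $(0,1)$. The smooth cutoff $\omega_\delta$ is supported in $(0,1)\cup(1,2)$. It equals $1$ at those points of this set which are farther than $\delta$ from $0,1,2$.

Magnified by $1/\delta$ about an encounter, this metric converges smoothly to that of a straight barrier. In the rest frame of the barrier, a particle of incoming rapidity $\pm\alpha$ has momentum $P$ with
$$P^2=\sinh^2\alpha-\phi\sinh^2r .$$
It is transmitted if $\alpha>r$ and reflected if $0<\alpha<r$, in a finite magnified time.

Consider the rapidities treated in step 1. As $\delta\to0$, their geodesics converge to the mirror trajectories, unless some encounter has $\alpha=r$ or $t\in\{0,1,2\}$. The exceptions form a null set. Indeed, all encounters are transversal, so the data at each encounter, up to the first exceptional one, depend on the initial data by a local diffeomorphism. Shrinking $t$ and $y$ by a common factor before smoothing makes the layer as thin as we wish and does not change (7).

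We have $0\le\Omega^2-1\le\sinh^2(d/2)$, and $d\le\sinh a_0-\sinh b_0$. Thus the reversal of every sufficiently short momentum interval is realizable.

Cut the momentum line into equal short cells. Reversing two adjacent cells interchanges them, so every finite permutation of cells is realized up to an error of one cell length. Refining the cells proves the lemma for $m=1$. Cyclic shifts of a long row of cells also give all translations of $p$ in the limit.

*3) Shears.* For $m\ge2$ use the metric
$$\Omega^2(t,y^1)\big(-dt^2+(dy^1)^2\big)+\sum_{i\ge2}(dy^i)^2/\kappa_i ,$$
with constants $\kappa_i$ near $1$. Before and after the mirrors, the $\kappa_i$ are joined to $1$ by functions of $t$ alone, which leaves $p$ unchanged.

The momenta $p_2,\dots,p_m$ are conserved. The motion in the $(t,y^1)$-plane is that of step 2, with
$$p_1=s_\kappa\sinh\theta,\qquad s_\kappa=\Big(1+\sum_{i\ge2}\kappa_ip_i^2\Big)^{1/2}.$$
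Translations of $\sinh\theta$ therefore realize the shears $p_1\mapsto p_1+\xi(p_2,\dots,p_m)$, where $\xi$ is any real multiple of $s_\kappa$.

By composition and passage to limits, $\xi$ may be any function in the closed linear span of the $s_\kappa$. This span contains all their $\kappa$-derivatives at $\kappa_i=1$, which are nonzero multiples of
$$s\prod_{i\ge2}(p_i^2/s^2)^{k_i},\qquad s=s_{(1,\dots,1)}.$$
By the Stone–Weierstrass theorem, it contains every continuous function of $p_2^2,\dots,p_m^2$.

The same holds for each axis. In particular, all translations are realizable. After a large translation, the squares of the coordinates separate the points of any given bounded set. Conjugating by such translations and taking limits, we realize every measurable shear along every axis.

*4) Permutations.* One such shear shifts a single row of grid cubes by one step. Two rows crossing in one cube give two permutations whose supports have one element in common, and their commutator is a 3-cycle. These 3-cycles connect all cubes, so they generate all finite even permutations. An odd permutation is made even by a transposition far away, which disappears in the limit. ∎

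We return to a general metric $g$. For a set $A$ of states at a fixed time, let $A_y$ be its section over $y$.

**Lemma 2.** *Let $0<t_*<T$ and $\eta>0$. Let $\{A^\iota\}$ and $\{B^\iota\}$ be two finite families of bounded measurable sets, each family being disjoint. There is a layer around $t_*$, of duration less than $\eta$ and with $|g'-g|<\eta$, such that*
$$\sum_\iota|A^\iota\setminus\Theta^{-1}B^\iota|\le\eta+\sum_\iota\int\big|\,|A^\iota_y|-|B^\iota_y|\,\big|\,dy .$$

*Proof.* Approximate the sets by unions of grid cubes. Over each cube $Q$ in $y$-space, choose a permutation $\Psi_Q$ of the momentum cubes which sends as many cubes of each $A^\iota$ into $B^\iota$ as possible. It suffices to make $\Theta$ close in measure to $(y,\Psi_Qp)$ over each of the finitely many relevant $Q$.

Fix $y_0$ in the interior of $Q$, and let $g_0$ be the constant metric $g(t_*,y_0)$. A linear change of coordinates preserving the time slices makes $g_0$ Minkowskian and transforms $p$ linearly. By Lemma 1, there are layers $\tilde g$, as close to $g_0$ as we wish, which realize $\Psi_Q$.

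Cut off $\tilde g-g_0$ smoothly near the boundary of the unit cube in $y$. Since speeds are bounded and the layer is thin, this affects only a small fraction of the states over that cube. Fix such a layer. Add to $g$ a copy of $\tilde g-g_0$, shrunk by a factor $\varrho$ and centred at $(t_*,y_0)$. After magnification by $1/\varrho$, the resulting metric converges smoothly to $\tilde g$ as $\varrho\to0$.

Thus $y_0$ is the centre of arbitrarily small cubes over which $\Psi_Q$ is realized with any prescribed relative accuracy, on a prescribed bounded set of momenta. By Vitali's covering theorem, finitely many disjoint cubes of this kind fill $Q$ up to an arbitrarily small measure. Adding their perturbations gives $g'$. ∎

## 4 The Realization of Broken Geodesics

Put $h=T/J$ and $t_j=jh$. Let $G_j$ be the geodesic flow of $g$ from $t_j$ to $t_{j+1}$. A *broken geodesic* is a sequence
$$\zeta=(\zeta_0,\dots,\zeta_{J-1}),\qquad \zeta_j=(y_j,P_j),$$
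in which $y_{j+1}$ is the position of $G_j\zeta_j$. The momenta may jump.

Suppose that $g'$ differs from $g$ only in thin layers around $t_1,\dots,t_{J-1}$. Between $t_j$ and $t_{j+1}$, and outside the layers, a $g'$-geodesic coincides with a $g$-geodesic. Let $\zeta_j$ be the state of the latter at $t_j$. We call the sequence $\zeta$ the *record* of the $g'$-geodesic. It satisfies $\zeta_{j+1}=\Theta_{j+1}G_j\zeta_j$. Hence $d\zeta_j$ defines a measure on the $g'$-geodesics which does not depend on $j$.

**Lemma 3.** *Let $\nu$ be a finite, compactly supported measure on broken geodesics, under which each $\zeta_j$ has a density at most $1$. Let $\mathcal O\subset(\mathbb R^{2m})^J$ be open, let $K_j\subset\mathbb R^{2m}$ be bounded and measurable, and let $\eta>0$. There is a metric $g'$ as above, with $|g'-g|<\eta$ and layers of total duration less than $\eta$, such that for every $j$*
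$$\big|\{g'\text{-geodesics}:\ \zeta\in\mathcal O,\ \zeta_j\in K_j\}\big|\ \ge\ \nu\{\zeta\in\mathcal O,\ \zeta_j\in K_j\}-\eta .$$

*Proof.* Exhaust $\mathcal O$, up to a small $\nu$-measure, by finitely many disjoint bounded boxes $C^\iota=C^\iota_0\times\dots\times C^\iota_{J-1}\subset\mathcal O$. Let $\rho^\iota_j$ be the density of $\zeta_j$ under the restriction of $\nu$ to $C^\iota$. It vanishes outside $C_j^\iota$, and $\sum_\iota\rho_j^\iota\le1$. Moreover,
$$\int\rho_j^\iota\big(G_j^{-1}(y,P)\big)\,dP=\int\rho^\iota_{j+1}(y,P)\,dP \tag{8}$$
for almost every $y$, since both sides give the density of $y_{j+1}$ on $C^\iota$.

We replace these densities by sets. Consider the foliation of $\mathbb R^{2m}$ by the fibres $y=\text{const}$, and its preimages under the maps $G_j$. All leaves have positive dimension. By Fubini's theorem there is a linear function $\varphi$ whose differential along each of these foliations is nonzero almost everywhere. With $\{\cdot\}$ denoting the fractional part, define
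$$A_j^\iota=\Big\{x\in\mathbb R^{2m}:\ \sum_{\iota'<\iota}\rho_j^{\iota'}(x)\le\{L\varphi(x)\}<\sum_{\iota'\le\iota}\rho_j^{\iota'}(x)\Big\}.$$
For fixed $j$ these sets are disjoint, and $A_j^\iota\subset C_j^\iota$.

As $L\to\infty$, the Riemann–Lebesgue lemma shows that $\{L\varphi\}$ becomes uniformly distributed on almost every leaf. The indicator of $A_j^\iota$ therefore converges weakly to $\rho_j^\iota$ on almost every leaf, and also on the whole space. By (8) and dominated convergence,
$$\int\big|\,|(G_jA_j^\iota)_y|-|(A^\iota_{j+1})_y|\,\big|\,dy\to0,\qquad |A_j^\iota\cap K_j|\to\int_{K_j}\rho_j^\iota .$$

Fix a large $L$. Apply Lemma 2 at each time $t_{j+1}$ to the families $G_jA_j^\iota$ and $A_{j+1}^\iota$. The sets of geodesics $\{\zeta_j\in A_j^\iota\}$ and $\{\zeta_{j+1}\in A_{j+1}^\iota\}$ have nearly equal measure, and almost all of the first lies in the second. Their symmetric difference is therefore as small as we wish.

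Consequently, apart from an arbitrarily small measure, a geodesic with $\zeta_j\in A_j^\iota$ for one $j$ has its whole record in $C^\iota$. Summation over $\iota$ proves the lemma. ∎

## 5 The Construction of the Metrics

If $D<0$, the law (3) compresses phase volume, which no geodesic flow can do. The excess can be stored at very large momenta, where the available volume is infinite. A particle kept there moves almost at the speed of light and gains almost no proper time. By changing direction often, it can still follow any timelike curve. We now make this precise.

*1) The density.* Let $K\subset U_*$ be compact. Choose a smooth function $0\le\chi\le1$, constant along the trajectories, equal to $1$ near $K$, and with compact support $\mathcal T\subset U_*$.

The Jacobian $\mathcal J$ of the flow of (3), taken from $t=0$, satisfies $\dot{\mathcal J}=D\mathcal J$. Let $w_1$ be a constant multiple of $\mathcal J$ with $0<w_1\le1$ on $\mathcal T$. For small $\varepsilon>0$ put
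$$\tilde w=(1-\varepsilon)w+\varepsilon w_1,\qquad \rho=\chi/\tilde w .$$
By (6), the smooth, compactly supported function $\rho$ solves
$$\partial_t\rho+\operatorname{div}(\rho V)=0. \tag{9}$$
Choose a smooth function $\Pi:U\to[0,1]$ equal to $(1-\varepsilon)\tilde w$ on $\mathcal T$. Then
$$\Pi\rho=(1-\varepsilon)\chi,\qquad |\Pi-w|\le2\varepsilon\quad\text{on }\mathcal T. \tag{10}$$

Cut off $F$ for large $|p|$, away from $\mathcal T$. The constants below may depend on $\chi$ and $\varepsilon$, but not on $h$ or $j$.

*2) A random broken geodesic.* Each particle carries a position $y_j$ and a label $p_j$. The pair $(y_0,p_0)$ is distributed with density $\rho(0,\cdot)$. At time $t_j$ the particle receives an actual momentum $P_j$ in one of two ways.

- With probability $\Pi(t_j,y_j,p_j)$ it is *slow*, and $P_j=p_j$.
- Otherwise it is *fast*, and $P_j=\Lambda\gamma^{1/2}e$. The number $\Lambda$ is uniform in $[1/h,2/h]$. The unit vector $e$ is independent of $\Lambda$, and its density with respect to the normalized measure on $S^{m-1}$ is
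$$\frac{1-|u|^2}{|e-u|^m},\qquad u=\frac{\gamma^{-1/2}p_j}{\sqrt{1+p_j\cdot\gamma^{-1}p_j}} .$$

The particle then follows the $g$-geodesic to the position $y_{j+1}$. Its label becomes $p_{j+1}=p_j+hF(t_j,y_j,p_j)$.

Positions and labels remain in a fixed compact set. Let $\nu$ be the resulting finite measure on the broken geodesics $(y_j,P_j)$.

The density of $e$ is the Poisson kernel, so the mean of $e$ is $u$. This also holds for $m=1$, where $e=\pm1$ has probability $(1\pm u)/2$. The velocity of a slow particle is
$$\partial_pH=N\gamma^{-1/2}u-\beta,$$
and that of a fast one is $N\gamma^{-1/2}e-\beta+O(h^2)$. The mean velocity of a fast particle is therefore also $\partial_pH$, up to $O(h^2)$.

In a fast flight, divide the momentum by $\Lambda$. The Hamiltonian becomes $N\sqrt{\Lambda^{-2}+\gamma^{ij}P_iP_j}-\beta^iP_i$, with initial momentum of unit length. So the flight depends smoothly on its starting point, uniformly in $\Lambda$.

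It follows that one step of $(y_j,p_j)$ is a mixture, with smooth weights, of maps
$$\mathrm{id}+hV_a+O(h^2),$$
where $a$ stands for "slow" or for a pair $(e,\Lambda)$. The fields $V_a$ are bounded in $C^2$, the remainder is estimated in $C^1$, and the weighted mean of the $V_a$ is $V$.

*3) The bound on the density.* Let $L_j$ be the operator which advances densities by one step. For smooth $f$, the change of variables formula gives, uniformly on our compact set,
$$L_jf=f-h\operatorname{div}(fV)+O(h^2).$$
In particular $L_j1=1+O(h)$. Since $L_j$ is positive, its norm in $L^\infty$ is at most $1+O(h)$. By (9),
$$L_j\rho(t_j,\cdot)=\rho(t_{j+1},\cdot)+O(h^2).$$
Summing these errors, we find that the density $\rho_j$ of $(y_j,p_j)$ satisfies
$$\|\rho_j-\rho(t_j,\cdot)\|_\infty=O(h).$$

The slow particles contribute $\Pi\rho_j$ to the density of $(y_j,P_j)$. The fast ones contribute $O(h^m)$, since their momenta are spread over a volume of order $h^{-m}$. By (10), the density of $(y_j,P_j)$ is
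$$(1-\varepsilon)\chi+O(h). \tag{11}$$
For small $h$ it is at most $1$, as Lemma 3 requires.

*4) The typical path.* The increment of $(y_j,p_j)$ has conditional mean $hV+O(h^2)$. A slow flight takes the proper time $h\ell+O(h^2)$ and a fast flight takes $O(h^2)$. The increment of proper time thus has conditional mean $h\Pi\ell+O(h^2)$.

The deviations from these means are martingale differences of size $O(h)$. By Doob's inequality, their largest partial sum has mean square $O(h)$. By Gronwall's inequality, the same bound holds for the largest deviation of $(y_j,p_j)$ from the trajectory through $(y_0,p_0)$. It also holds for the deviation of the proper time from $\int\Pi\ell\,dt$ along that trajectory.

Let $\mathcal O$ be the set of sequences $\zeta$ for which some trajectory $(y(t),p(t))$ in $\mathcal T$ has the following properties for all $j$:

(i) $|y_j-y(t_j)|<h^{1/4}$;

(ii) either $|P_j-p(t_j)|<h^{1/4}$ or $|P_j|>h^{-1/2}$;

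(iii) the total proper time of the flights from $\zeta_0,\dots,\zeta_{j-1}$ differs from $\int_0^{t_j}\Pi\ell\,dt$ by less than $h^{1/4}$.

This set is open. By Chebyshev's inequality, its complement has $\nu$-measure $O(h^{1/2})$.

*5) The limit.* Apply Lemma 3, taking for $K_j$ the section of $\{\chi=1\}$ at time $t_j$. By (11), the states of $K_j$ whose $g'$-geodesics have records outside $\mathcal O$ have measure at most
$$\varepsilon|K_j|+O(h^{1/2})+\eta .$$
The numbers $|K_j|$ are bounded independently of $\varepsilon$ and $h$.

Let $z\in K$ lie between $t_j$ and $t_{j+1}$, outside the layers. The entry $\zeta_j$ of its record is within $O(h)$ of $z$, so it belongs to $K_j$ for small $h$. At each fixed time, the map $z\mapsto\zeta_j$ preserves measure. Hence the record of $z$ lies in $\mathcal O$, except for a subset of $K$ of measure at most
$$\varepsilon T\max_j|K_j|+O(h^{1/2})+O(\eta).$$

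If the record lies in $\mathcal O$, the first alternative of (ii) holds at this $j$. Then $z$ is within $O(h^{1/4})$ of the trajectory in (i)–(iii), and so is the entire trajectory through $z$. Inside the layers, the change of position and the proper time add up to $O(\eta)$.

By (i), (iii) and (10), both differences in (5) are bounded on $[0,T]$ by
$$2\varepsilon T\sup N+O(h^{1/4})+O(\eta).$$
Choose first $\varepsilon$, then $h$, and then $\eta$. This bound, the exceptional measure, the size of $g'-g$ and the duration of the layers can all be made less than $2^{-k}$.

Do this for an increasing sequence of compact sets exhausting $U_*$. The Borel–Cantelli lemma gives (5) almost everywhere, which proves part (a). ∎

## 6 The Limit of the Action

We now prove part (b). Assume that $U_*=U$ and that (5) holds. Fix a compact set $K\subset U$ and numbers $R,\delta>0$. We first show that
$$\big|\{(z,t)\in K\times[0,T]:\ |p_k(t)|\le R,\ |z_k(t)-z(t)|>\delta\}\big|\to0. \tag{12}$$

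Positions reachable from $K$ are bounded. So one compact set $K'\supset K$ contains all the states $z_k(t)$ occurring in (12). A trajectory of (3) is determined by its world line. By compactness there is therefore a $\delta'>0$ with the following property: two trajectories meeting $K'$, whose world lines are $2\delta'$-close on $[0,T]$, have $\delta$-close states at all times.

Let $E_k\subset K'$ be the set of states for which $\sup_t|y_k(t)-y(t)|>\delta'$. By (5), $|E_k|\to0$. Suppose that $z_k(t)\in K'$ and that neither $z$ nor $z_k(t)$ belongs to $E_k$. The trajectories of (3) through these two states are then $\delta'$-close to one and the same geodesic, so $|z_k(t)-z(t)|\le\delta$. By Liouville's theorem, the pairs $(z,t)$ with $z\in E_k$ or $z_k(t)\in E_k$ have measure at most $2T|E_k|$. This proves (12).

Let $\ell_k$ be the function $\ell$ for the metric $g_k$. We have $\ell_k\to\ell$ uniformly, and $\ell_k\le C/|p|$. By (12), the positive part of $\ell_k(z_k(t))-\ell(z(t))$ tends to zero in measure. By (5), $\ell_k(z_k(t))$ converges weakly in $t$ to $(w\ell)(z(t))$. Hence $0\le w\le1$.

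For a continuous function $\psi$ of compact support on $U$, define
$$O_k\psi(z)=\int_0^T(\psi\ell_k)(z_k(t))\,dt,\qquad O\psi(z)=\int_0^T(\psi w\ell)(z(t))\,dt .$$
By (12) and the bound $\ell_k\le C/|p|$, the bounded function
$$\big[\psi(z_k(t))-\psi(z(t))\big]\,\ell_k(z_k(t))$$
tends to zero in measure. Together with the weak convergence just noted, this gives $O_k\psi\to O\psi$ in $L^1(K)$.

Liouville's theorem for $g_k$ yields
$$\int_U\psi_1\,(O_k\psi_2)\,\ell_k\,dt\,dy\,dp=\int_{t=0}(O_k\psi_1)(O_k\psi_2)\,dy\,dp ,$$
which is symmetric in $\psi_1$ and $\psi_2$. The limit of the left side must be symmetric as well. Labelling the trajectories by their states at $t=0$, this limit is
$$\int dy_0\,dp_0\iint(\psi_1\ell\mathcal J)(z(t))\,(\psi_2\ell w)(z(t'))\,dt\,dt' .$$
Therefore
$$\mathcal J(z(t))\,w(z(t'))=\mathcal J(z(t'))\,w(z(t)).$$
Thus $w/\mathcal J$ is constant on each trajectory, which means $\dot w=Dw$. ∎

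Three consequences deserve mention.

1. For a metric connection, (4) and (6) give all the smooth clock rates:
$$w=w_0\exp\Big(2\int_{t=0}^{t}S_\mu dq^\mu\Big),$$
where $w_0$ is constant along each autoparallel and is restricted by $0\le w\le1$. The ordinary, local actions of the approximating extremals converge to the nonlocal expression
$$\mathcal A=-w_0\int e^{2\int S_\mu dq^\mu}\,d\tau .$$
This has the form of Weyl's path-dependent time [17], with the torsion trace in the role of his vector field.

2. The rate $w=1$ is possible if and only if $S_\mu=0$. The traceless torsion and the curvature are then arbitrary. For any bounded $S_\mu$, a suitable constant $w_0$ gives $e^{-CT}\le w\le1$.

3. When $U_*=U$, statement (12) explains the meaning of $w$. The particle moves with the velocity of its autoparallel during the fraction $w$ of the coordinate time, and almost at the speed of light during the rest. For $w=1$, the velocities converge in measure.

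*Examples:*

1. *The anholonomic mechanics of* [1]. Take any frame $e^i{}_\mu(y)$ on $\mathbb R^m$ which is bounded together with its inverse, and let $\gamma$ be the induced metric. Fix $c>0$ and put $g=-c^2dt^2+\gamma$. Extend the connection of the frame by declaring $\partial_t$ parallel. This connection is metric, and its timelike autoparallels are the graphs of the solutions of (1) with speed less than $c$. For almost all such initial data, the solutions of (1), with their correct dependence on $t$, are therefore uniform limits of extremals of ordinary actions with fixed ends.

2. *The rotating frame* (2). Here $S_\mu=0$. Although no single metric has these autoparallels as its geodesics when $\ddot\vartheta\ne0$, a sequence of metrics reproduces their world lines, their velocities and their proper times.

3. *An expanding frame.* For $dx^0=dt$ and $dx^i=a(t)\,dy^i$ one finds $2S_\mu dq^\mu=m\,d\ln a$, so that $w=w_0a^m$. This can be checked directly. Along an autoparallel $a\dot y$ is constant, so $p$ is proportional to $a$ and the phase volume is proportional to $a^m$.

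## 7 Concluding remarks

The conflict between autoparallels and Hamilton's principle disappears under uniform limits of the metric, for every affine connection. For a metric connection, the only remaining obstruction concerns the value of the action, and it is measured exactly by the torsion trace.

The result is a limit theorem and does not supply a single exact Lagrangian, which in general does not exist [3]. It leaves out a null set of initial data. The convergence of the metrics cannot be strengthened to $C^1$ unless the law is geodesic, since the Christoffel symbols would then converge. The theorem also applies to every law (3), so it does not single out autoparallels among other motions.

We have imposed no field equations or energy conditions on the metrics $g_k$. Which torsions can still be produced under such conditions is a question that we leave open.

## References

[1] P. Fiziev and H. Kleinert, *Anholonomic transformations of mechanical action principle*, arXiv preprint (May 1996); see also Europhys. Lett. **35** (1996) 241.

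[2] J. Douglas, Trans. Amer. Math. Soc. **50** (1941) 71.

[3] B. S. Kruglikov and V. S. Matveev, *Almost every path structure is not variational*, arXiv:2203.15029.

[4] H. Kleinert and A. Pelster, Gen. Rel. Grav. **31** (1999) 1439.

[5] S. V. Shabanov, arXiv:physics/9801023.

[6] C. Maulbetsch and S. V. Shabanov, *The inverse variational problem for autoparallels*, arXiv:gr-qc/9808020.

[7] L. Heisenberg, *Autoparallels and the inverse problem of the calculus of variations*, arXiv:2603.11581.

[8] L. Csillag, N. Voicu, S. Elgendi and C. Pfeifer, *On the Finsler variational nature of autoparallels in metric-affine geometry*, arXiv:2603.18416.

[9] R. Kupferman and C. Maor, arXiv:1410.2906 (erratum arXiv:1701.08903) and arXiv:1410.2909.

[10] A. B. Katok, Math. USSR Izv. **7** (1973) 535.

[11] B. Kazandjian, E. Pozzoli and M. Sigalotti, arXiv:2509.24960.

[12] O. Angel, K. Burdzy and S. Sheffield, *Deterministic approximations of random reflectors*, arXiv:1203.0801.

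[13] K. R. Symon and A. M. Sessler, in *Proceedings of the CERN Symposium on High Energy Accelerators* (1956).

[14] Y. Brenier, J. Amer. Math. Soc. **2** (1989) 225; A. I. Shnirelman, Geom. Funct. Anal. **4** (1994) 586.

[15] M. Kac, Rocky Mountain J. Math. **4** (1974) 497.

[16] P. R. Halmos, *Lectures on Ergodic Theory* (1956).

[17] H. Weyl, Sitzungsber. Preuss. Akad. Wiss. Berlin (1918) 465.
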